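\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{rhp}[Theorem]{Riemann--Hilbert Problem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On the Optimal Strong-Coupling Domain\\ of the Br\'ezin--Gross--Witten Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Br\'ezin--Gross--Witten integral over $\mathrm{U}(N)$ has a formal expansion in powers of $N^{-2}$ at strong coupling. For complex external fields, this expansion has been justified only when the inverse coupling $z$ is below an unspecified small constant. We find the optimal constant. Normalize the field to have spectral radius at most $1$, and let $z_*=0.33137\ldots$ be half of the Laplace limit. We prove that on every disk $|z|\le r<z_*$ the integral is zero-free for large $N$ and its logarithm obeys the topological expansion to all orders, uniformly in the field. The expansion fails at $|z|=z_*$. We also compute the largest radius that is zero-free for all fields, up to an error $o(N^{-1})$. The proofs combine a Riemann--Hilbert representation with a comparison principle that reduces the sign of the phase, for an arbitrary complex spectrum, to inequalities at two real points.

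\medskip\noindent
\emph{Key words:} Br\'ezin--Gross--Witten integral; partition function zeros; topological expansion; Riemann--Hilbert problems

\noindent
\emph{2020 Mathematics Subject Classification:} 60B20; 33C10; 35Q15; 41A60
\end{abstract}

\section{Introduction}

The Br\'ezin--Gross--Witten (BGW) integral
\begin{gather}
\mathcal{I}_N(z;A,B):=\int_{\mathrm{U}(N)}\ee^{zN\operatorname{Tr}(AU+BU^{-1})}\,\dd U \label{eq:BGW}
\end{gather}
is taken against Haar probability measure and depends on an inverse coupling $z\in\mathbb{C}$ and two complex $N\times N$ matrices $A$ and $B$. It originated in lattice gauge theory, as the integral over one link in the field of its neighbors \cite{BG,BRT}. For $A=B=\mathbb{I}$ it is the partition function of the one-plaquette model of Gross, Witten, and Wadia \cite{GW,Wadia}. It depends on its arguments only through the eigenvalues $\zeta_1,\dots,\zeta_N$ of $4z^2AB$, so we write
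\begin{gather*}
\mathcal{I}_N(z;A,B)=Z_N(\boldsymbol{\zeta}),\qquad \boldsymbol{\zeta}=(\zeta_1,\dots,\zeta_N),\qquad \mu:=\frac{1}{N}\sum_{j=1}^N\delta_{\zeta_j}.
\end{gather*}
The function $Z_N$ is entire and symmetric, and $Z_N(\mathbf{0})=1$.

Strong coupling means small $z$. In this regime the Taylor coefficients of $\log Z_N$ have the following structure \cite{Novak20,Novak22}. For each $g\ge 0$ and $d\ge 1$ there is a polynomial $\mathcal{F}_{g,d}(\mu)$ in the first $d$ moments of $\mu$, independent of $N$, such that the coefficient of $s^d$ satisfies
\begin{gather}
\big[s^d\big]\log Z_N(s\boldsymbol{\zeta})=\sum_{g=0}^\infty N^{2-2g}\mathcal{F}_{g,d}(\mu),\qquad N>d, \label{eq:formal}
\end{gather}
where the series converges. Up to sign and normalization, the coefficients of $\mathcal{F}_{g,d}$ are the monotone Hurwitz numbers of genus $g$. Exchanging the sums over $d$ and $g$ gives the formal \emph{topological expansion}
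\begin{gather}
\log Z_N(\boldsymbol{\zeta})\sim\sum_{g=0}^\infty N^{2-2g}\mathcal{F}_g(\mu),\qquad \mathcal{F}_g(\mu):=\sum_{d=1}^\infty\mathcal{F}_{g,d}(\mu). \label{eq:top}
\end{gather}

To discuss the validity of \eqref{eq:top}, suppose that $AB$ has spectral radius at most $1$. The growth of monotone Hurwitz numbers \cite{GGN17} shows that each series $\mathcal{F}_g$ converges for $|z|<\sqrt{2/27}=0.2721\ldots$, but it gives no control of the left-hand side. For unitary integrals with real action and small parameters, the leading term was justified by Collins, Guionnet, and Maurel-Segala \cite{CGM}, and the higher terms by Guionnet and Novak \cite{GN}. With complex parameters the integrand oscillates, and the main difficulty is that the integral may vanish. Goulden, Guay-Paquet, and Novak \cite{GGN14} isolated this difficulty for the related Harish-Chandra--Itzykson--Zuber integral. The strongest statements we know of for complex fields are those of Novak \cite{Novak20,Novak22}, who gives \eqref{eq:top} for $|z|\le\varepsilon$ with $\varepsilon$ a sufficiently small absolute constant. This leaves open how large $\varepsilon$ can be, and which fields are the first to produce a zero.

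More is known for scalar fields, where $Z_N$ is a Toeplitz determinant. Its zeros were studied numerically by K\"olbig and R\"uhl \cite{KR} and by Damgaard and Heller \cite{DH}. Its exponentially small corrections go back to Goldschmidt \cite{Goldschmidt}; see \cite{EMM} for a recent treatment. These results depend on the Toeplitz structure, which is absent for a general field.

In this paper we determine the optimal constant over all complex fields. Let $a=1.199678\ldots$ be the positive root of $a\tanh(a)=1$, and put
\begin{gather*}
\rho_*:=a^2-1=0.439228\ldots,\qquad z_*:=\tfrac{1}{2}\sqrt{\rho_*}=0.331371\ldots.
\end{gather*}
The number $2z_*$ is the Laplace limit from the theory of Kepler's equation. Our first result is the following.

\begin{Theorem}\label{thm:expansion}
Let $0<\rho<\rho_*$. For all sufficiently large $N$, the function $Z_N$ has no zeros in the polydisk $\max_j|\zeta_j|\le\rho$. On this polydisk each series $\mathcal{F}_g(\mu)$ converges and is bounded independently of $N$, and for every integer $G\ge 0$,
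\begin{gather}
\log Z_N(\boldsymbol{\zeta})=\sum_{g=0}^G N^{2-2g}\mathcal{F}_g(\mu)+O\big(N^{-2G}\big),\qquad N\to\infty, \label{eq:expansion}
\end{gather}
uniformly in $\boldsymbol{\zeta}$. Let $c$ be the unique number with $|c-1|\le\rho$ such that $\int\dd\mu/k=1$, where $k(\zeta):=\sqrt{c+\zeta}$. Then
\begin{gather}
\mathcal{F}_0=\int k\,\dd\mu-\frac{1}{2}\iint\log\frac{k(\zeta)+k(\zeta')}{2}\,\dd\mu(\zeta)\,\dd\mu(\zeta')-\frac{c+3}{4},\qquad
\mathcal{F}_1=-\frac{1}{24}\log\int\frac{\dd\mu}{k^3}. \label{eq:F01}
\end{gather}
\end{Theorem}

The logarithm in \eqref{eq:expansion} is the holomorphic branch vanishing at the origin. Closed forms such as \eqref{eq:F01} are familiar from formal calculations \cite{BG,GrossNewman}. The new content is that the expansion holds for all $|z|<z_*$, a range that extends beyond $\sqrt{2/27}$.

The second result shows that this range cannot be enlarged. Let $R_N$ be the largest number such that $\mathcal{I}_N(z;A,B)\ne0$ whenever $|z|<R_N$ and $AB$ has spectral radius at most $1$.

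\begin{Theorem}\label{thm:radius}
As $N\to\infty$,
\begin{gather}
R_N=z_*\left(1+\frac{L_N+o(1)}{2aN}\right),\qquad L_N:=\log\left(\frac{8\pi a^3N}{\rho_*}\right), \label{eq:radius}
\end{gather}
and to this accuracy the nearest zero is produced by a scalar field. Moreover,
\begin{gather}
\log Z_N(-\rho_*,\dots,-\rho_*)=-\frac{\rho_*}{4}N^2+\frac{(-1)^N\rho_*+o(1)}{8\pi a^3N}. \label{eq:boundary}
\end{gather}
\end{Theorem}

If $\mu=\delta_\zeta$, then $c=1-\zeta$, so $\mathcal{F}_0=\zeta/4$ and $\mathcal{F}_1=0$. Thus \eqref{eq:boundary} shows that \eqref{eq:expansion} fails for $\rho=\rho_*$ already when $G=1$. The failure cannot be seen in the coefficients \eqref{eq:F01}, which remain analytic at that point.

Theorem~\ref{thm:radius} implies that $R_N>z_*$ for all large $N$. We do not prove this inequality for every $N$, and we make no claim about the optimal constant for the Harish-Chandra--Itzykson--Zuber integral.

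By the determinant formula of Section~\ref{sec:det}, Theorem~\ref{thm:radius} has a consequence that does not mention matrices.

\begin{Corollary}\label{cor}
For all sufficiently large $N$ and every nonzero polynomial $p$ of degree less than $N$, the entire function $\sum_{m\ge0}p(m)x^m/(m!)^2$ has at most $N-1$ zeros, counted with multiplicity, in the disk $|x|\le z_*^2N^2$. The constant $z_*^2$ cannot be increased.
\end{Corollary}

The paper proceeds as follows. In Section~\ref{sec:rep} we show that a zero of $Z_N$ yields a nontrivial solution of a homogeneous Riemann--Hilbert problem. Sections~\ref{sec:expansion} and~\ref{sec:radius} prove Theorems~\ref{thm:expansion} and~\ref{thm:radius} by the steepest descent method of Deift and Zhou \cite{DZ}. The main new step is Lemma~\ref{lem:segment}, which controls the phase for every measure $\mu$ at once, with no loss in the constant. Appendix~\ref{app} records the Airy parametrix.

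\subsection*{Notation}
We write $\mathcal{M}_\rho$ for the set of probability measures on the disk $|\zeta|\le\rho$. It is compact in the weak topology. We fix $\rho_0:=0.45>\rho_*$. Powers and logarithms are principal unless stated otherwise. On an oriented contour, $+$ marks the left side and $-$ the right. Finally,
\begin{gather*}
\sigma_3:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad \sigma_+:=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad \sigma_-:=\begin{bmatrix}0&0\\1&0\end{bmatrix},\qquad \mathbf{U}:=\frac{1}{\sqrt2}\begin{bmatrix}1&\ii\\ \ii&1\end{bmatrix}.
\end{gather*}

\section{A Riemann--Hilbert representation of $Z_N$}\label{sec:rep}

\subsection{The determinant formula}\label{sec:det}

Let $\theta:=\zeta\,\dd/\dd\zeta$ and
\begin{gather*}
f(\zeta):=I_0\big(N\sqrt{\zeta}\big)=\sum_{m=0}^\infty\frac{x^m}{(m!)^2},\qquad x:=\frac{N^2\zeta}{4}.
\end{gather*}
We use the classical evaluation of \eqref{eq:BGW}, due to Brower, Rossi, and Tan \cite{BRT} and extended to arbitrary complex $A$ and $B$ in \cite{SW}:
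\begin{gather}
Z_N(\boldsymbol{\zeta})=C_N\frac{\det\big[(\theta^{m-1}f)(\zeta_j)\big]_{j,m=1}^N}{\prod_{i<j}(\zeta_j-\zeta_i)},\qquad C_N\neq0. \label{eq:det}
\end{gather}
The formula is usually written with the entries $x^{m/2}I_m(2\sqrt{x})=\theta(\theta-1)\cdots(\theta-m+1)f$, and column operations give \eqref{eq:det}.

Call a polynomial $p$ \emph{admissible} if $p(\theta)f$ vanishes at $\zeta_1,\dots,\zeta_N$, with multiplicities. The quotient in \eqref{eq:det} is a determinant of divided differences. Hence $Z_N(\boldsymbol{\zeta})=0$ if and only if there is a nonzero admissible polynomial of degree less than $N$. Since $p(\theta)f=\sum_m p(m)x^m/(m!)^2$, this shows that Corollary~\ref{cor} follows from \eqref{eq:radius}.

If $Z_N(\boldsymbol{\zeta})\ne0$, there is exactly one admissible polynomial of the form $p(\theta)=\theta^N-e_1\theta^{N-1}+\cdots$. Let $\Theta:=\sum_j\zeta_j\,\partial/\partial\zeta_j$. For distinct $\zeta_j$, Cramer's rule shows that $e_1$ is the result of applying $\Theta$ to the logarithm of the determinant in \eqref{eq:det}. Therefore
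\begin{gather}
e_1=\Theta\log Z_N+\tfrac{1}{2}N(N-1), \label{eq:e1}
\end{gather}
and this extends to coinciding $\zeta_j$ by continuity.

\subsection{The endpoint and the phase}

\begin{Lemma}\label{lem:c}
Let $\mu\in\mathcal{M}_\rho$ with $\rho\le\rho_0$. The equation
\begin{gather}
\int\frac{\dd\mu(\zeta')}{\sqrt{c+\zeta'}}=1 \label{eq:c}
\end{gather}
has exactly one solution $c=c(\mu)$ with $|c-1|\le\frac12$. It is simple, it satisfies $|c-1|\le\rho$, and it depends continuously on $\mu$.
\end{Lemma}

\begin{proof}
The function $h(u):=(1+u)^{-1/2}$ is univalent in the unit disk, and
\begin{gather*}
\Re\left(1+\frac{uh''(u)}{h'(u)}\right)=-\frac12+\frac32\Re\frac{1}{1+u}>0.
\end{gather*}
So $h$ maps each disk $|u|\le r<1$ onto a convex set. For $|c-1|\le\frac12$ we have $|c|>\rho$, and therefore
\begin{gather*}
\int h(\zeta'/c)\,\dd\mu(\zeta')=h(\alpha(c)/c)
\end{gather*}
with $\alpha$ holomorphic and $|\alpha|\le\rho$. Equation \eqref{eq:c} reads $h(\alpha/c)=\sqrt{c}$. Both sides have positive real part, so we may square, obtaining $c-1+\alpha(c)=0$. By Rouch\'e's theorem there is exactly one root, and it is simple. Continuity follows from uniqueness and compactness.
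\end{proof}

From now on $\mu\in\mathcal{M}_{\rho_0}$ and $c=c(\mu)$. Put $\chi:=\arg(c)$. For $\zeta'$ in the support of $\mu$, Lemma~\ref{lem:c} gives
\begin{gather}
|\chi|<\frac{\pi}{6},\qquad |c+\zeta'|\ge\frac{1}{10},\qquad \left|\arg\left(1+\frac{\zeta'}{c}\right)\right|\le\vartheta:=\arcsin\frac{9}{11}<\frac{\pi}{3}. \label{eq:angles}
\end{gather}
Consider the four arcs
\begin{gather*}
\Sigma_0:=\{-tc:0<t<1\},\qquad \Sigma_\infty:=\{-tc:t>1\},\qquad \Sigma_\pm:=\big\{{-c}+tc\,\ee^{\pm2\pi\ii/3}:t>0\big\}.
\end{gather*}
We orient $\Sigma_0$ from $-c$ to $0$, and the other three toward $-c$. Let $\Omega_\pm$ be the sector of opening $\pi/3$ between $\Sigma_\pm$ and $\Sigma_\infty$. Off $\Sigma_\infty$, define
\begin{gather*}
k(\zeta):=c^{1/2}(1+\zeta/c)^{1/2},\qquad k(\zeta)^{1/2}:=c^{1/4}(1+\zeta/c)^{1/4}.
\end{gather*}
On the support of $\mu$ this agrees with the function $k$ of Theorem~\ref{thm:expansion}. We abbreviate $k_j:=k(\zeta_j)$, $k':=k(\zeta')$, and $m_n:=\int k^{-n}\,\dd\mu$. The \emph{phase} is
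\begin{gather}
\varphi(\zeta):=2k+\int\log\frac{k'-k}{k'+k}\,\dd\mu(\zeta')=\int\psi\left(\frac{k}{k'}\right)\dd\mu(\zeta'),\qquad \psi(v):=2v-\log\frac{1+v}{1-v}, \label{eq:phi}
\end{gather}
where the second form uses \eqref{eq:c}. Its real part is well defined, with values in $[-\infty,\infty)$. When $\mu$ is the empirical measure of $\boldsymbol{\zeta}$, so is the analytic function
\begin{gather*}
\ee^{N\varphi}=\ee^{2Nk}\frac{\Pi(-k)}{\Pi(k)},\qquad \Pi(k):=\prod_{j=1}^N(k_j+k).
\end{gather*}

\subsection{The Riemann--Hilbert problem}

The following problem is a hard-edge relative of the one for orthogonal polynomials \cite{FIK}. A different Riemann--Hilbert problem built from Bessel functions was used by Bertola and Ruzza \cite{BR} to study the BGW tau function.

\begin{rhp}\label{rhp}
Given $\gamma\in\mathbb{C}$, find a row vector $\mathbf{S}=(S_1,S_2)$ satisfying these conditions.
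\begin{itemize}
\item[] \textbf{Analyticity:} $\mathbf{S}$ is analytic off the closure of the four arcs and has continuous boundary values on them. It is bounded near $-c$ and is $O(\log|\zeta|)$ near $0$.
\item[] \textbf{Jump conditions:}
\begin{gather*}
\mathbf{S}_+=\mathbf{S}_-\begin{cases}\mathbb{I}+\ee^{N\varphi}\sigma_+&\text{on }\Sigma_0,\\ \mathbb{I}+\ee^{-N\varphi}\sigma_-&\text{on }\Sigma_\pm,\\ \sigma_+-\sigma_-&\text{on }\Sigma_\infty.\end{cases}
\end{gather*}
\item[] \textbf{Normalization:} $\mathbf{S}(\zeta)=\gamma k^{-1/2}(1,\ii)+O\big(\zeta^{-3/4}\big)$ as $\zeta\to\infty$.
\end{itemize}
\end{rhp}

\begin{Lemma}\label{lem:rep}
Let $\max_j|\zeta_j|\le\rho_0$. If $Z_N(\boldsymbol{\zeta})=0$, then Riemann--Hilbert Problem~\ref{rhp} has a nonzero solution with $\gamma=0$. If $Z_N(\boldsymbol{\zeta})\neq0$, then it has a solution with $\gamma\ne0$ for which $S_2=\ii\gamma k^{-1/2}\big(1+\epsilon/k+O\big(k^{-2}\big)\big)$ as $\zeta\to\infty$, where
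\begin{gather}
\Theta\log Z_N=N^2\left(\frac12\int k\,\dd\mu-\frac{c+1}{4}\right)+\frac{1}{16}+\frac{N\epsilon}{2}. \label{eq:Theta}
\end{gather}
\end{Lemma}

\begin{proof}
Let $p\neq0$ be admissible of degree at most $N$, and let $p_N$ be its coefficient of $\theta^N$. Set
\begin{gather*}
F:=p(\theta)f,\qquad G:=\frac{\ii}{\pi}\,p(\theta)K_0\big(N\sqrt{\zeta}\big),\qquad \chi-\pi<\arg(\zeta)<\chi+\pi.
\end{gather*}
Then $F$ is entire and not identically zero, and $G=O(\log|\zeta|)$ near $0$. The identity $K_0(t\ee^{\pi\ii})=K_0(t)-\pi\ii I_0(t)$ gives
\begin{gather}
G\big(\zeta\ee^{2\pi\ii}\big)=G(\zeta)+F(\zeta), \label{eq:monodromy}
\end{gather}
so $G_+=G_-+F$ on $\Sigma_0\cup\Sigma_\infty$. Define
\begin{gather*}
\mathbf{T}:=\left(\frac{F\ee^{-Nk}}{\Pi(-k)},\ \frac{G\ee^{Nk}}{\Pi(k)}\right).
\end{gather*}
The factor $\Pi(k)$ never vanishes. The zeros of $\Pi(-k)$ are the points $\zeta_j$, and they are cancelled because $p$ is admissible. On $\Sigma_0$ we have $\mathbf{T}_+=\mathbf{T}_-\big(\mathbb{I}+\ee^{N\varphi}\sigma_+\big)$. On $\Sigma_\infty$ we have $k_+=-k_-$, so
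\begin{gather*}
\mathbf{T}_+=\mathbf{T}_-\begin{bmatrix}\ee^{-N\varphi_+}&1\\0&\ee^{-N\varphi_-}\end{bmatrix}
=\mathbf{T}_-\big(\mathbb{I}+\ee^{-N\varphi_-}\sigma_-\big)(\sigma_+-\sigma_-)\big(\mathbb{I}+\ee^{-N\varphi_+}\sigma_-\big).
\end{gather*}
Put $\mathbf{S}:=\mathbf{T}\big(\mathbb{I}\mp\ee^{-N\varphi}\sigma_-\big)$ in $\Omega_\pm$ and $\mathbf{S}:=\mathbf{T}$ elsewhere. By \eqref{eq:angles}, no $\zeta_j$ lies in $\overline{\Omega}_\pm$. Hence $\mathbf{S}$ satisfies the analyticity and jump conditions, and $\mathbf{S}\not\equiv\mathbf{0}$.

It remains to examine $\zeta\to\infty$, with $N$ fixed. Let $\gamma:=p_N(-N/2)^N(2\pi N)^{-1/2}$. The large-argument expansions of $I_0$ and $K_0$ \cite[Section~10.40]{DLMF} give
\begin{align*}
F&=(-1)^N\zeta^{N/2-1/4}\ee^{N\sqrt{\zeta}}\big(\gamma+O\big(\zeta^{-1/2}\big)\big),&&|\arg(\zeta)|\le\pi-\delta,\\
G&=\ii\,\zeta^{N/2-1/4}\ee^{-N\sqrt{\zeta}}\big(\gamma+O\big(\zeta^{-1/2}\big)\big),&&|\arg(\zeta)|\le3\pi-\delta,
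\end{align*}
for any $\delta>0$. This proves the normalization for $S_2$ everywhere and for $S_1$ outside $\Omega_\pm$. In $\Omega_\pm$, \eqref{eq:monodromy} gives $S_1=\mp G\big(\zeta\ee^{\mp2\pi\ii}\big)\ee^{-Nk}/\Pi(-k)$, and the formula for $G$ again gives the required behavior.

If $Z_N=0$, we may take $p_N=0$, so $\gamma=0$. Otherwise take $p$ monic of degree $N$. We have $K_0(t)=\sqrt{\pi/(2t)}\,\ee^{-t}\big(1-1/(8t)+\cdots\big)$, and $2\theta$ sends $t^b\ee^{-t}$ to $\big({-t^{b+1}}+bt^b\big)\ee^{-t}$, where $t=N\sqrt{\zeta}$. Hence
\begin{gather*}
G=\ii\gamma\,\zeta^{N/2-1/4}\ee^{-N\sqrt{\zeta}}\left(1+\frac{2e_1-\frac12N(N-2)-\frac18}{N\sqrt{\zeta}}+O\big(\zeta^{-1}\big)\right).
\end{gather*}
Multiply by $\ee^{Nk}/\Pi(k)$ and use $k=\sqrt{\zeta}+c/(2\sqrt{\zeta})+\cdots$ together with \eqref{eq:e1}. The result is
\begin{gather*}
\epsilon=\frac{1}{N}\left(2\Theta\log Z_N+\frac{N^2}{2}-\frac18\right)+\frac{Nc}{2}-N\int k\,\dd\mu,
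\end{gather*}
which is \eqref{eq:Theta}.
\end{proof}

\section{Proof of Theorem~\ref{thm:expansion}}\label{sec:expansion}

\subsection{The sign of the phase}

The rays $\Sigma_\pm$ can be treated one point of the support at a time. By \eqref{eq:angles}, for $\zeta\in\Sigma_\pm$ we have $k/k'=r\ee^{\pm\ii\beta}$ with $|\beta-\pi/3|\le\vartheta/2<\pi/6$. For such $\beta$,
\begin{gather*}
\frac{\dd}{\dd r}\Re\psi\big(r\ee^{\pm\ii\beta}\big)=\frac{2r^2\big(r^2\cos\beta-\cos3\beta\big)}{\big|1-r^2\ee^{2\ii\beta}\big|^2}>0,
\end{gather*}
and both $\cos\beta$ and $-\cos3\beta$ are bounded below by positive constants. It follows from \eqref{eq:phi} that, for an absolute constant $\kappa>0$,
\begin{gather}
\Re\varphi(\zeta)\ge\kappa\min\big(|k|^3,|k|\big),\qquad\zeta\in\Sigma_\pm,\quad\mu\in\mathcal{M}_{\rho_0}. \label{eq:rays}
\end{gather}

On $\Sigma_0$ the integrand $\Re\psi(k/k')$ can take both signs, so a different argument is needed. We use the fact that \eqref{eq:c} makes $\varphi(\zeta)$ stationary with respect to $c$. This allows us to replace $c(\mu)$ by a value whose modulus does not depend on $\mu$. Define
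\begin{gather}
\Phi(\rho):=2\sqrt{1+\rho}+\log\frac{\sqrt{1+\rho}-1}{\sqrt{1+\rho}+1},\qquad \Phi'(\rho)=\frac{\sqrt{1+\rho}}{\rho}. \label{eq:Phi}
\end{gather}
This function is increasing and concave for $\rho>0$, and $\Phi(\rho_*)=0$ by the definition of $a$.

\begin{Lemma}\label{lem:segment}
{\rm(i)} If $\mu\in\mathcal{M}_{\rho_*}$, then $\Re\varphi<0$ on $\Sigma_0$. Also $\Re\varphi(0)<0$ unless $|c|=a^2$.

{\rm(ii)} There is $\delta_0>0$ such that, if $|\rho-\rho_*|\le\delta_0$ and $\mu\in\mathcal{M}_\rho$, then
\begin{gather*}
\Re\varphi(\zeta)\le\Phi(\rho-|\zeta|),\qquad\zeta\in\Sigma_0,\quad|\zeta|\le\delta_0.
\end{gather*}
\end{Lemma}

\begin{proof}
Let $\mu\in\mathcal{M}_\rho$ with $\rho\le\rho_0$, and fix $\zeta=-y\ee^{\ii\chi}$ with $0\le y<|c|$. We may assume $\Re\varphi(\zeta)>-\infty$. Write $v:=\zeta'\ee^{-\ii\chi}$ and $C_0:=2\rho/\sqrt3$. Note that $|c|\ge1-\rho>C_0$.

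\emph{Step 1: moving the endpoint.} For real $C\ge\max(y,C_0)$ define
\begin{gather*}
H(C):=2\cos(\chi/2)\sqrt{C-y}+\int\log\left|\frac{\sqrt{C+v}-\sqrt{C-y}}{\sqrt{C+v}+\sqrt{C-y}}\right|\dd\mu.
\end{gather*}
Then $H(|c|)=\Re\varphi(\zeta)$. The integrand equals $\log|v+y|-2\log\big|\sqrt{C+v}+\sqrt{C-y}\big|$, so
\begin{gather*}
H'(C)=\frac{1}{\sqrt{C-y}}\left(\cos(\chi/2)-\int\Re\,(C+v)^{-1/2}\,\dd\mu\right).
\end{gather*}
By \eqref{eq:c} we have $\int(|c|+v)^{-1/2}\,\dd\mu=\ee^{\ii\chi/2}$, so the expression in parentheses vanishes at $C=|c|$. Its derivative is $\frac12\int\Re\,(C+v)^{-3/2}\,\dd\mu$. This is positive for $C>C_0$, because then $|\arg(C+v)|<\pi/3$. Consequently
\begin{gather}
\Re\varphi(\zeta)\le H(C)\quad\text{for all }C\ge\max(y,C_0),\quad\text{with equality only if }C=|c|. \label{eq:compare}
\end{gather}

\emph{Step 2: reduction to two real points.} Let $C>y$, $C\geq C_0$, and put
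\begin{gather*}
\tau:=\sqrt{C-y},\qquad\beta_\pm:=\sqrt{C\pm\rho},\qquad \ell(\tau,\beta):=2\tau+\log\left|\frac{\beta-\tau}{\beta+\tau}\right|.
\end{gather*}
We claim that $\sqrt{C+v}$ lies in the closed disk $\Delta$ with diameter $[\beta_-,\beta_+]$ whenever $|v|\le\rho$. Let $b$ and $r$ be the center and radius of $\Delta$, so that $C=b^2+r^2$ and $\rho=2br$. On $\partial\Delta$,
\begin{gather*}
\big|\big(b+r\ee^{\ii t}\big)^2-C\big|=2r|b+\ii r\sin t|\ge\rho,
\end{gather*}
whereas $|b^2-C|=r^2<\rho$. Squaring is univalent on $\Delta$, so the image of $\Delta$ contains the disk with center $C$ and radius $\rho$. This proves the claim.

The map $\xi\mapsto(\xi-\tau)/(\xi+\tau)$ takes $\Delta$ to a disk symmetric about the real axis. Its modulus on $\Delta$ is therefore largest at $\beta_-$ or $\beta_+$, and
\begin{gather}
H(C)\le\max\big(\ell(\tau,\beta_-),\ell(\tau,\beta_+)\big). \label{eq:twopoint}
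\end{gather}
We also note that $\ell(\tau,1)<0$ for $0<\tau<a$. For $\tau\leq1$ this follows from the power series of $\psi$, and for $\tau>1$ it holds because $\ell(\tau,1)=\Phi(\tau^2-1)$.

\emph{Step 3: the choice of $C$.} Take $\rho=\rho_*$, so that $C_0=0.507\ldots$. There are three cases.

If $y\ge C_0$, take $C=y$. Then $H(C)=0$ and $C\ne|c|$, so $\Re\varphi(\zeta)<0$ by \eqref{eq:compare}.

If $\frac15\le y<C_0$, take $C=1-\rho_*$. Then $0<\tau<0.601$, $\beta_+=1$, and $0.348<\beta_-<1$. Thus $\ell(\tau,\beta_+)<0$. If $\tau\le\beta_-$, then $\ell(\tau,\beta_-)\le2\tau-2\tau/\beta_-<0$. In the region $\tau>\beta$, the function $\ell$ increases with $\tau$ and decreases with $\beta$. So if $\tau>\beta_-$, then
\begin{gather*}
\ell(\tau,\beta_-)\le1.202+\log\frac{0.253}{0.949}<-0.1.
\end{gather*}

If $0\le y<\frac15$, take $C=1+\rho_*=a^2$. Then $1.113<\tau\le a$, $\beta_-=1$, and $\tau<\beta_+<1.371$. Thus $\ell(\tau,\beta_-)\le0$, with equality only for $y=0$. In the region $\tau<\beta$, the function $\ell$ increases with $\beta$, and it decreases with $\tau$ as long as $\beta^2-\tau^2<\beta$. Hence
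\begin{gather*}
\ell(\tau,\beta_+)\le\ell(1.113,1.371)=2.226+\log\frac{0.258}{2.484}<-0.03.
\end{gather*}
Together with \eqref{eq:compare} and \eqref{eq:twopoint}, the three cases prove (i).

For (ii), take $C=1+\rho$, so that $\ell(\tau,\beta_-)=\Phi(\rho-y)$. At $(\rho,y)=(\rho_*,0)$ we have just seen that $\ell(\tau,\beta_+)<0=\ell(\tau,\beta_-)$. By continuity, the maximum in \eqref{eq:twopoint} equals $\Phi(\rho-y)$ for all nearby $(\rho,y)$.
\end{proof}

The integrand defining $\Re\varphi$ is continuous with values in $[-\infty,0]$. Hence
\begin{gather}
(t,\mu)\mapsto\Re\varphi(-tc(\mu))\quad\text{is upper semicontinuous on }[0,1]\times\mathcal{M}_{\rho_0}. \label{eq:usc}
\end{gather}
Strict negativity on a compact set of pairs $(t,\mu)$ is therefore uniform, and it persists in a neighborhood of that set.

\subsection{Parametrix construction}

The outer parametrix is
\begin{gather*}
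\mathbf{M}(\zeta):=k^{-\sigma_3/2}\mathbf{U}.
\end{gather*}
It has determinant $1$ and satisfies $\mathbf{M}_+=\mathbf{M}_-(\sigma_+-\sigma_-)$ on $\Sigma_\infty$.

For $|k|^2<\frac{1}{10}$, \eqref{eq:phi} gives the convergent series
\begin{gather}
\varphi=-\tfrac23m_3k^3-\tfrac25m_5k^5-\cdots. \label{eq:series}
\end{gather}
By \eqref{eq:angles}, the number $c^{3/2}m_3=\int(1+\zeta'/c)^{-3/2}\,\dd\mu$ has argument at most $3\vartheta/2<\pi/2$ in absolute value. Its modulus is bounded above and below uniformly in $\mu$. So the equation $w^{3/2}=-\frac34\varphi$ defines a conformal map
\begin{gather*}
w(\zeta)=\big(\tfrac12c^{3/2}m_3\big)^{2/3}(1+\zeta/c)\big(1+O(\zeta+c)\big)
\end{gather*}
on a disk $D:=\{|1+\zeta/c|<\delta_1\}$, where $\delta_1<\frac12$ is independent of $\mu$. Fix $\vartheta'$ with $\vartheta<\vartheta'<\pi/3$. If $\delta_1$ is small, $w$ maps the parts of $\Sigma_0$, $\Sigma_\pm$, and $\Sigma_\infty$ in $D$ to arcs within angle $\vartheta'$ of the rays $\arg(w)=0$, $\pm2\pi/3$, and $\pi$, respectively.

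Let $\boldsymbol{\Psi}$ be the Airy parametrix of Appendix~\ref{app}, with its jumps placed on these arcs dilated by $N^{2/3}$. Define
\begin{gather*}
\dot{\mathbf{S}}(\zeta):=\begin{cases}\big(N^{2/3}w/k^2\big)^{\sigma_3/4}\,\boldsymbol{\Psi}\big(N^{2/3}w\big),&\zeta\in D,\\ \mathbf{M}(\zeta),&\zeta\notin\overline{D}.\end{cases}
\end{gather*}
The prefactor in the first line is analytic in $D$, and $\frac43\big(N^{2/3}w\big)^{3/2}=-N\varphi$. Hence $\dot{\mathbf{S}}$ is bounded in $D$ and has exactly the jumps of $\mathbf{S}$ there. By \eqref{eq:Airy}, on $\partial D$ we have
\begin{gather}
\dot{\mathbf{S}}\big|_{D}\,\mathbf{M}^{-1}\sim\mathbb{I}+\sum_{n=1}^\infty\frac{\mathbf{V}_n(\zeta)}{N^n},\qquad \mathbf{V}_1=\frac{1}{48w^{3/2}}\begin{bmatrix}0&5\ii/k\\7\ii k&0\end{bmatrix}. \label{eq:match}
\end{gather}
This expansion is uniform for $\mu\in\mathcal{M}_{\rho_0}$, and its coefficients depend on $\mu$ but not on $N$.

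\subsection{Error analysis}\label{sec:error}

Let $\mathbf{S}$ be any solution of Riemann--Hilbert Problem~\ref{rhp}, and put $\mathbf{e}:=\mathbf{S}\dot{\mathbf{S}}^{-1}$. This row vector is analytic in $D$ and across $\Sigma_\infty$, and it tends to $(\sqrt2\gamma,0)$ at infinity. It satisfies $\mathbf{e}_+=\mathbf{e}_-\mathbf{V}$ on the contour $\Gamma$ consisting of $\partial D$, oriented clockwise, and the parts of $\Sigma_0$ and $\Sigma_\pm$ outside $D$. On $\partial D$ the jump $\mathbf{V}$ is \eqref{eq:match}. On the rest of $\Gamma$,
\begin{gather*}
\mathbf{V}=\mathbb{I}+\ee^{N\varphi}\mathbf{M}\sigma_+\mathbf{M}^{-1}\quad\text{on }\Sigma_0,\qquad \mathbf{V}=\mathbb{I}+\ee^{-N\varphi}\mathbf{M}\sigma_-\mathbf{M}^{-1}\quad\text{on }\Sigma_\pm.
\end{gather*}
By \eqref{eq:rays}, $\mathbf{V}-\mathbb{I}$ decays exponentially along $\Sigma_\pm$, and the singularity of $\mathbf{e}$ at $0$ is at most logarithmic. Liouville's theorem therefore gives
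\begin{gather}
\mathbf{e}(\zeta)=\big(\sqrt2\gamma,0\big)+\frac{1}{2\pi\ii}\int_\Gamma\frac{\mathbf{e}_-(\xi)(\mathbf{V}(\xi)-\mathbb{I})}{\xi-\zeta}\,\dd\xi, \label{eq:SIE}
\end{gather}
with density in $L^2(\Gamma)$. The contour $\Gamma$ is fixed in the variable $\zeta/c$, so the $L^2$ norm of the Cauchy boundary operator does not depend on $\mu$.

Now let $\mu\in\mathcal{M}_\rho$ with $\rho<\rho_*$. Then $|c|\le1+\rho<a^2$. By Lemma~\ref{lem:segment}(i) and \eqref{eq:usc}, $\Re\varphi$ is bounded above on $\Sigma_0\setminus D$ by a negative constant that depends only on $\rho$. Thus $\mathbf{V}-\mathbb{I}$ is $O(N^{-1})$ on $\partial D$ and exponentially small in $L^1\cap L^\infty$ on the rest of $\Gamma$.

For large $N$, the equation for $\mathbf{e}_-$ obtained from \eqref{eq:SIE} therefore has a unique solution, given by its Neumann series. If $\gamma=0$, that solution is zero, and so $\mathbf{S}\equiv\mathbf{0}$. By Lemma~\ref{lem:rep}, $Z_N$ has no zeros in the polydisk of radius $\rho$.

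\subsection{Asymptotics of the free energy}

Take the solution with $\gamma\ne0$ from Lemma~\ref{lem:rep}. By \eqref{eq:SIE},
\begin{gather*}
\mathbf{e}=\sqrt2\gamma\big(1+O\big(\zeta^{-1}\big),\ r\zeta^{-1}+O\big(\zeta^{-2}\big)\big),\qquad\zeta\to\infty,
\end{gather*}
for some number $r$. Since $\mathbf{S}=\mathbf{e}\mathbf{M}$ for large $\zeta$, we get $\epsilon=-\ii r$.

Substituting \eqref{eq:match} into the Neumann series gives a complete expansion of $r$ in powers of $N^{-1}$. It is uniform for $\mu\in\mathcal{M}_\rho$, and its coefficients are bounded functions of $\mu$ alone. The coefficient of $N^{-1}$ is the residue at $-c$ of the $(1,2)$ entry of $\mathbf{V}_1$. Since $k^2=\zeta+c$ and $w^{3/2}=\frac12m_3k^3+\frac{3}{10}m_5k^5+\cdots$, this residue is $-\ii m_5/(8m_3^2)$. By \eqref{eq:Theta}, for every $n$,
\begin{gather}
\Theta\log Z_N=N^2\mathcal{E}_{-2}(\mu)+\sum_{j=0}^n\frac{\mathcal{E}_j(\mu)}{N^j}+O\big(N^{-n-1}\big), \label{eq:E}
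\end{gather}
where
\begin{gather}
\mathcal{E}_{-2}=\frac12\int k\,\dd\mu-\frac{c+1}{4},\qquad\mathcal{E}_0=\frac{1}{16}\left(1-\frac{m_5}{m_3^2}\right). \label{eq:E0}
\end{gather}

To identify the coefficients, choose $\rho<\rho'<\rho_*$, and let $\mu_s$ be the empirical measure of $s\boldsymbol{\zeta}$. For $\max_j|\zeta_j|\le\rho$, the expansion \eqref{eq:E} holds for $\mu_s$ uniformly in $|s|\le\rho'/\rho$. Its left-hand side is then the holomorphic function $s\,\partial_s\log Z_N(s\boldsymbol{\zeta})$.

Repeating each $\zeta_j$ the same number of times increases $N$ without changing $\mu_s$. Let $N\to\infty$ in this way. By induction on $j$, each $\mathcal{E}_j(\mu_s)$ is a uniform limit of holomorphic functions of $s$, and so is holomorphic. Comparing Taylor coefficients with \eqref{eq:formal} shows that $\mathcal{E}_j=0$ for odd $j$, and that
\begin{gather*}
\mathcal{E}_{2g-2}(\mu_s)=\sum_{d=1}^\infty d\,\mathcal{F}_{g,d}(\mu)s^d,\qquad|s|<\rho'/\rho.
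\end{gather*}
Cauchy's estimates give the convergence and boundedness of $\mathcal{F}_g$. The remainder in \eqref{eq:E} is holomorphic in $s$ and vanishes at $s=0$. By the Schwarz lemma we may divide it by $s$ and integrate over $[0,1]$ without changing its order. This proves \eqref{eq:expansion}.

Finally, differentiating \eqref{eq:c} gives $\Theta c=c-1/m_3$, and hence $\Theta k_j=\big(k_j^2-1/m_3\big)/(2k_j)$. It follows that
\begin{gather*}
\Theta\int k\,\dd\mu=\frac12\int k\,\dd\mu-\frac{1}{2m_3},\qquad \Theta\iint\log(k+k')\,\dd\mu\,\dd\mu=\frac12-\frac{1}{2m_3},\\
\Theta m_3=-\frac32\left(m_3-\frac{m_5}{m_3}\right).
\end{gather*}
Thus $\Theta$ takes the two expressions in \eqref{eq:F01} to those in \eqref{eq:E0}. Both expressions in \eqref{eq:F01} vanish at $\boldsymbol{\zeta}=\mathbf{0}$, so they equal $\mathcal{F}_0$ and $\mathcal{F}_1$. Theorem~\ref{thm:expansion} is proved.

\section{Proof of Theorem~\ref{thm:radius}}\label{sec:radius}

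For $\omega\in\mathbb{C}$ put
\begin{gather*}
\rho_N(\omega):=\rho_*\left(1+\frac{L_N+\omega}{aN}\right).
\end{gather*}
Since $\Phi(\rho_*)=0$ and $\Phi'(\rho_*)=a/\rho_*$,
\begin{gather}
\ee^{N\Phi(\rho_N(\omega))}=\frac{8\pi a^3N}{\rho_*}\,\ee^{\omega}(1+o(1)),\qquad N\to\infty, \label{eq:scale}
\end{gather}
uniformly for bounded $\omega$. The radius of the largest zero-free open polydisk of $Z_N$ is $4R_N^2$. So \eqref{eq:radius} is equivalent to $4R_N^2=\rho_N(o(1))$.

\subsection{The lower bound}

Fix $\omega<0$ and write $\rho_N:=\rho_N(\omega)$. Suppose that $Z_N$ has a zero in the closed polydisk of radius $\rho_N$ for infinitely many $N$. Along a subsequence, the corresponding empirical measures converge to some $\mu_\infty\in\mathcal{M}_{\rho_*}$.

If $|c(\mu_\infty)|\ne a^2$, then by Lemma~\ref{lem:segment}(i) and \eqref{eq:usc} the jump on $\Sigma_0\setminus D$ is exponentially small along the subsequence. The argument of Section~\ref{sec:error} then gives a contradiction. We may therefore assume that $|c|\to a^2$. The jump on $\Sigma_0$ is still exponentially small away from $-c$ and $0$, but near $0$ it can be as large as $O(N)$.

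\subsubsection{Inner parametrix near $\zeta=0$}

Decrease $\delta_0$ so that the closure of $D_0:=\{|\zeta|<2\delta_0\}$ is disjoint from $\overline{D}$ and from $\Sigma_\pm$. Let $\Sigma_0'$ be the part of $\Sigma_0$ with $|\zeta|<\delta_0$, and define
\begin{gather*}
\mathcal{C}(\zeta):=\frac{1}{2\pi\ii}\int_{\Sigma_0'}\frac{\ee^{N\varphi(\xi)}}{\xi-\zeta}\,\dd\xi,\qquad \eta:=\frac{1}{2\pi\ii}\int_{\Sigma_0'}\ee^{N\varphi(\xi)}\,\dd\xi.
\end{gather*}
By Lemma~\ref{lem:segment}(ii) and the concavity of $\Phi$, on $\Sigma_0'$ we have
\begin{gather*}
\big|\ee^{N\varphi(\xi)}\big|\le\ee^{N\Phi(\rho_N)}\ee^{-N\Phi'(\rho_N)|\xi|}.
\end{gather*}
This bound holds even if some of the $\zeta_j$ are close to the origin. With \eqref{eq:scale} it gives
\begin{gather}
|\eta|\le4a^2\ee^{\omega}+o(1),\qquad \mathcal{C}(\zeta)=-\frac{\eta}{\zeta}+O\big(N^{-1}\big)\quad\text{on }\partial D_0. \label{eq:eta}
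\end{gather}

Inside $D_0$, redefine $\dot{\mathbf{S}}:=\mathbf{M}(\mathbb{I}+\mathcal{C}\sigma_+)$. Let $\mathbf{S}$ be the nonzero solution with $\gamma=0$ given by Lemma~\ref{lem:rep}, and again put $\mathbf{e}:=\mathbf{S}\dot{\mathbf{S}}^{-1}$. Now $\mathbf{e}$ has no jump on $\Sigma_0'$. Its singularities at the ends of $\Sigma_0'$ are at most logarithmic, so the one at $0$ is removable. Write $\mathbf{n}:=\mathbf{M}\sigma_+\mathbf{M}^{-1}$. On the remaining part of $\Sigma_0\setminus D$, the jump of $\mathbf{e}$ is still $\mathbb{I}+\ee^{N\varphi}\mathbf{n}$, and it is exponentially close to $\mathbb{I}$. On $\partial D_0$, oriented clockwise, the jump is
\begin{gather}
\mathbb{I}+\mathcal{C}\mathbf{n}=\mathbb{I}-\frac{\eta}{\zeta}\mathbf{n}(\zeta)+O\big(N^{-1}\big). \label{eq:D0}
\end{gather}

\subsubsection{Parametrix for the error}

The main term in \eqref{eq:D0} is not small. We remove it with a rational factor having a nilpotent residue, a device used for instance in \cite{BL} and \cite[Section~3.3.1]{Miller}. We have $\mathbf{n}=\mathbf{u}\mathbf{v}^\top$, where
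\begin{gather*}
\mathbf{u}:=\frac{1}{\sqrt2}\begin{bmatrix}k^{-1/2}\\ \ii k^{1/2}\end{bmatrix},\qquad \mathbf{v}:=\frac{1}{\sqrt2}\begin{bmatrix}-\ii k^{1/2}\\ k^{-1/2}\end{bmatrix},\qquad \mathbf{v}^\top\mathbf{u}=0,\qquad \mathbf{v}^\top\frac{\dd\mathbf{u}}{\dd\zeta}=\frac{\ii}{4k^2}.
\end{gather*}
Hence $\mathbf{n}^2=\mathbf{0}$ and $\mathbf{n}(0)\mathbf{n}'(0)=\frac{\ii}{4c}\mathbf{n}(0)$. Define
\begin{gather*}
\mathbf{Q}(\zeta):=\begin{cases}\mathbb{I}+b\,\mathbf{n}(0)/\zeta,&\zeta\notin\overline{D}_0,\\ \big(\mathbb{I}+b\,\mathbf{n}(0)/\zeta\big)\big(\mathbb{I}+\eta\,\mathbf{n}(\zeta)/\zeta\big),&\zeta\in D_0,\end{cases}\qquad b:=-\frac{\eta}{1+\ii\eta/(4c)}.
\end{gather*}
By \eqref{eq:eta} and $|c|\to a^2$, we have $|\eta/(4c)|\le\ee^\omega+o(1)$. Since $\omega<0$, the number $b$ is well defined and bounded.

In $D_0$, the coefficient of $\zeta^{-2}$ in $\mathbf{Q}$ is zero, and the coefficient of $\zeta^{-1}$ is
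\begin{gather*}
\left(b+\eta+\frac{\ii b\eta}{4c}\right)\mathbf{n}(0)=\mathbf{0}.
\end{gather*}
So $\mathbf{Q}$ is analytic off $\partial D_0$. It has determinant $1$, is bounded uniformly in $N$, and tends to $\mathbb{I}$ at infinity. Its jump is $\mathbf{Q}_+=\mathbf{Q}_-(\mathbb{I}-\eta\mathbf{n}/\zeta)$.

It follows that $\mathbf{e}\mathbf{Q}^{-1}$ vanishes at infinity, and that its jump differs from $\mathbb{I}$ by $O(N^{-1})$ in $L^1\cap L^\infty$. Its jump contour is within a uniformly bi-Lipschitz change of a fixed one; one may also choose $\partial D_0$ to be a fixed circle in the variable $\zeta/c$. As in Section~\ref{sec:error}, we conclude that $\mathbf{e}\mathbf{Q}^{-1}\equiv\mathbf{0}$ for large $N$, contradicting $\mathbf{S}\not\equiv\mathbf{0}$. Therefore
\begin{gather}
4R_N^2\ge\rho_N(\omega)\qquad\text{for every fixed }\omega<0\text{ and all large }N. \label{eq:lower}
\end{gather}

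\subsection{The upper bound}

For scalar fields we use the Geronimo--Case--Borodin--Okounkov identity \cite{BO,GC}, which is also the starting point of \cite{EMM}. For all $t\in\mathbb{C}$ it states that
\begin{gather}
\int_{\mathrm{U}(N)}\ee^{\frac{t}{2}\operatorname{Tr}(U+U^{-1})}\,\dd U=\ee^{t^2/4}\det\big(\mathbb{I}-\mathbf{H}^2\big),\qquad \mathbf{H}:=\big[J_{N+1+i+j}(t)\big]_{i,j\ge0}. \label{eq:BO}
\end{gather}
Take $t=\ii N\sqrt{\rho}$, with complex $\rho\to\rho_*$ as $N\to\infty$. The left-hand side is $Z_N(-\rho,\dots,-\rho)$, and $J_n(t)=\ii^nI_n(N\sqrt\rho)$.

The ratios $q_n:=I_{n+1}(N\sqrt\rho)/I_n(N\sqrt\rho)$ are given by the convergent continued fraction \cite[Section~10.33]{DLMF} generated by
\begin{gather*}
q_n=\left(\frac{2(n+1)}{N\sqrt\rho}+q_{n+1}\right)^{-1}.
\end{gather*}
For $n\ge N$ the first term in parentheses has modulus greater than $\frac52$. Each of these maps is thus a contraction of the disk $|q|\le\frac12$ into itself, with Lipschitz constant at most $\frac14$. Hence $|q_n|\le\frac12$ for $n\ge N$, and for each fixed $m\ge 0$,
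\begin{gather*}
q_{N+m}\to q:=\frac{\sqrt{\rho_*}}{1+a}.
\end{gather*}
By dominated convergence, $\mathbf{H}/J_{N+1}(t)$ tends to the rank-one matrix $\big[(\ii q)^{i+j}\big]$ in the $\ell^1$ norm of the entries, and hence in trace norm. The trace of the limit is $\big(1+q^2\big)^{-1}$. As long as $J_{N+1}(t)$ stays bounded, it follows that
\begin{gather*}
\det\big(\mathbb{I}-\mathbf{H}^2\big)=1-J_{N+1}(t)^2\left(\frac{1}{(1+q^2)^2}+o(1)\right).
\end{gather*}
The uniform large-order expansion \cite[equation~(10.41.3)]{DLMF} gives
\begin{gather*}
I_N(N\sqrt\rho)^2=\frac{\ee^{N\Phi(\rho)}}{2\pi Na}(1+o(1)),
\end{gather*}
and we have $q^2/(1+q^2)^2=\rho_*/(4a^2)$. So whenever $\ee^{N\Phi(\rho)}=O(N)$,
\begin{gather}
\ee^{N^2\rho/4}Z_N(-\rho,\dots,-\rho)=1+(-1)^N\frac{\rho_*\ee^{N\Phi(\rho)}}{8\pi a^3N}(1+o(1)). \label{eq:scalar}
\end{gather}

Put $\rho=\rho_N(\omega)$. By \eqref{eq:scale}, the right-hand side of \eqref{eq:scalar} is $1+(-1)^N\ee^\omega+o(1)$, uniformly for bounded $\omega$. By Hurwitz's theorem it vanishes at a point $\omega_N$, where $\omega_N\to0$ for odd $N$ and $\omega_N\to\pi\ii$ for even $N$. In both cases $|\rho_N(\omega_N)|=\rho_N(o(1))$. Together with \eqref{eq:lower}, this proves \eqref{eq:radius}.

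Lastly, for large $N$ we have $4R_N^2>\rho_*$. So the real function $Z_N(-\rho,\dots,-\rho)$ is positive for $0\le\rho\le\rho_*$, and its logarithm is real there. Setting $\rho=\rho_*$ in \eqref{eq:scalar} gives \eqref{eq:boundary}. Theorem~\ref{thm:radius} is proved.

\appendix

\section{Airy parametrix}\label{app}

This construction is standard \cite{DKMVZ}. We record it to make explicit how far the contours may be rotated. Let four simple arcs $\Lambda_0$, $\Lambda_\pm$, $\Lambda_\infty$ issue from $\xi=0$, disjoint apart from that point and in their natural cyclic order. Suppose that they stay within an angle $\vartheta'<\pi/3$ of the rays $\arg(\xi)=0$, $\pm2\pi/3$, and $\pi$, respectively. Orient $\Lambda_0$ away from the origin and the others toward it. Fractional powers of $\xi$ are cut along $\Lambda_\infty$ and are positive for $\xi>0$. Put
\begin{gather*}
y_0:=\operatorname{Ai}(\xi),\qquad y_\pm:=\ee^{\pm2\pi\ii/3}\operatorname{Ai}\big(\ee^{\pm2\pi\ii/3}\xi\big),\qquad y_0+y_++y_-=0.
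\end{gather*}
Define
\begin{gather*}
\boldsymbol{\Psi}(\xi):=\sqrt{2\pi}\begin{bmatrix}Y_1&Y_2\\-\ii Y_1'&-\ii Y_2'\end{bmatrix}\ee^{\frac23\xi^{3/2}\sigma_3},\qquad
(Y_1,Y_2):=\begin{cases}(y_0,-y_-)&\text{between }\Lambda_0\text{ and }\Lambda_+,\\ (-y_+,-y_-)&\text{between }\Lambda_+\text{ and }\Lambda_\infty,\\ (-y_-,y_+)&\text{between }\Lambda_\infty\text{ and }\Lambda_-,\\ (y_0,y_+)&\text{between }\Lambda_-\text{ and }\Lambda_0.\end{cases}
\end{gather*}
Then $\det\boldsymbol{\Psi}=1$, and $\boldsymbol{\Psi}$ is bounded near $0$. Its jump matrices are
\begin{gather*}
\mathbb{I}+\ee^{-\frac43\xi^{3/2}}\sigma_+\ \text{ on }\Lambda_0,\qquad \mathbb{I}+\ee^{\frac43\xi^{3/2}}\sigma_-\ \text{ on }\Lambda_\pm,\qquad \sigma_+-\sigma_-\ \text{ on }\Lambda_\infty.
\end{gather*}
In each of the four regions, every Airy function that appears is evaluated at a point whose argument can be taken to be at most $2\pi/3+\vartheta'<\pi$ in absolute value. The expansions in \cite[Section~9.7]{DLMF} therefore apply uniformly and give
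\begin{gather}
\boldsymbol{\Psi}(\xi)\sim\xi^{-\sigma_3/4}\,\mathbf{U}\left(\mathbb{I}+\sum_{n=1}^\infty\boldsymbol{\Psi}_n\xi^{-3n/2}\right),\qquad \boldsymbol{\Psi}_1=\frac{1}{48}\begin{bmatrix}1&6\ii\\6\ii&-1\end{bmatrix},\qquad\xi\to\infty, \label{eq:Airy}
\end{gather}
with the same constant matrices $\boldsymbol{\Psi}_n$ in all four regions.

\end{document}
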